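\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{From degenerate Navier-Stokes to pressureless Euler with nonlocal interactions: the singular limit beyond blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We prove that the one-dimensional degenerate Navier-Stokes system with drag and nonlocal forces has a unique global weak solution for every $\gamma>1$. As viscosity and pressure vanish, it converges for all times, through the formation of Dirac masses, to a measure solution of the pressureless Euler system. For Newtonian repulsion with quadratic confinement we find the exact rate in relative entropy, and we show that after blow-up the limit depends on the ratio of pressure to viscosity. The proof compares the law of the error in mass coordinates with the Barenblatt profile.

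\section{Introduction}

The pressureless Euler system with linear drag and interaction potential $W$,
\begin{equation}\label{E}
\begin{cases}
\pt\bar\vr+\px(\bar\vr\bar u)=0,\\
\pt(\bar\vr\bar u)+\px(\bar\vr\bar u^2)=-\bar\vr\bar u-\bar\vr\,W'*\bar\vr,
\end{cases}
\end{equation}
posed for $t>0$, $x\in\R$, is a basic continuum model of swarming. For Newtonian repulsion with quadratic confinement,
\begin{equation}\label{W}
W(x)=-|x|+\frac{x^2}{2},
\end{equation}
Carrillo, Choi and Zatorska \cite{CCZ} found the thresholds that separate global classical solutions from blow-up. After blow-up the mass may concentrate, and weak solutions are not unique.

We ask which solution is selected as $\ep\to0$ by the degenerate Navier-Stokes system
\begin{equation}\label{NS}
\begin{cases}
\pt\vr+\px(\vr u)=0,\\
\pt(\vr u)+\px(\vr u^2)-\ep\px(\gamma\vr^\gamma\px u)+\lambda\ep\px\vr^\gamma=-\vr u-\vr\,W'*\vr,
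\end{cases}
\end{equation}
where $\gamma>1$ and $\lambda\ge0$. The choice of $\lambda=1$ and \eqref{W}, which we call the \emph{model case}, was studied by Carrillo, Wr\'oblewska-Kami\'nska and Zatorska \cite{CWZ}. For $\gamma\le3/2$ they proved sequential stability of weak solutions that satisfy three energy inequalities. Assuming a relative entropy inequality as well, they proved convergence to the classical solution of \eqref{E} during its lifespan. Existence for \eqref{NS} was left open.

\medskip

Our main result removes the restrictions on $\gamma$, on the class of weak solutions and on the time interval. Weak solutions of \eqref{NS} exist, are unique, and converge for all times, with an error $O((\ep t)^{1/(\gamma+1)})$ in the Wasserstein distances. In the model case the convergence is uniform on $[0,\infty)$. The relative entropy is then of exact order $\ep^2$ while the limit is smooth, and of exact order $\ep^{1/\gamma}$ once characteristics cross. One might expect the limit to be the entropy solution of \eqref{E}. This is true for $\lambda=0$, but in the model case it is false for every initial datum whose characteristics cross.

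As in \cite{CWZ,HZ}, we use the artificial velocity associated with the entropy of Bresch and Desjardins \cite{BD},
\begin{equation}\label{v}
v=u+\ep\,\frac{\px\vr^\gamma}{\vr}\qquad\text{on }\{\vr>0\}.
\end{equation}
In mass coordinates it turns \eqref{NS} into a monotone evolution equation. This structure is due to Brenier \cite{Br}, who used it on the torus, also to let $\ep\to0$. We add two ingredients. First, \emph{every} Eulerian weak solution, with or without vacuum, solves the monotone equation (Section \ref{S3}). Second, the law of the distance between a viscous particle and its inviscid counterpart is a subsolution, in the convex order, of the porous medium equation (Section \ref{S4}). The latter is inspired by the concentration comparison for that equation, see \cite{Va}, and by the Wasserstein contraction for scalar conservation laws \cite{BBL}.

The limit is described in the Lagrangian framework of Natile and Savar\'e \cite{NSa} and of Brenier, Gangbo, Savar\'e and Westdickenberg \cite{BGSW}. Carrillo and Galtung \cite{CG} proved that Lagrangian solutions are entropy solutions, and used them to continue \eqref{E}--\eqref{W} past blow-up and to find the long-time behaviour. Leslie and Tan \cite{LT} treat alignment forces. Mass coordinates also enter the uniqueness proof for pressureless gases in \cite{DMN}. The inviscid limit with a fixed pressure was obtained in \cite{CCYZ}. The weak-strong principles of \cite{Ha} for degenerate Navier-Stokes and of \cite{GRSW} for pressureless Euler require a regular solution. We know of no earlier result on the limit from weak solutions of \eqref{NS} to \eqref{E} past blow-up.

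\section{Preliminaries and the main result}

Throughout, $\gamma>1$, $\lambda\ge0$, $\ep\le1$, the total mass is $M>0$, and
$$W(x)=-\kappa|x|+L(x),\qquad \kappa\in\R,\quad L\text{ even},\quad L''\in L^\infty(\R),$$
with the convention $W'(0)=0$.

\subsection{Weak solutions to the Navier-Stokes system}

The initial data satisfy
\begin{equation}\label{ini}
\vr_0\ge0,\quad\int_\R\vr_0\dd x=M,\quad x^2\vr_0\in L^1(\R),\quad \px\vr_0^{\gamma-1/2}\in L^2(\R),\quad\sqrt{\vr_0}\,u_0\in L^2(\R).
\end{equation}
In particular $\vr_0$ is bounded and continuous.

\begin{definition}\label{D1}
A pair $(\vr,u)$ with $\vr\ge0$ is a weak solution of \eqref{NS} on $[0,T]$ if
$$\vr\in L^\infty(0,T;L^1\cap L^\infty(\R))\cap C_w([0,T];L^\gamma(\R)),\qquad \sqrt\vr\,u,\ \px\vr^{\gamma-1/2}\in L^\infty(0,T;L^2(\R)),$$
and \eqref{NS} holds, with data $\vr_0$ and $\vr_0u_0$, for test functions in $C_c^\infty([0,T)\times\R)$. The stress $\gamma\vr^\gamma\px u$ stands for
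$$\Sigma=\gamma\px(\vr^\gamma u)-\gamma u\px\vr^\gamma,\qquad u\px\vr^\gamma=\tfrac{2\gamma}{2\gamma-1}\sqrt\vr\,u\,\px\vr^{\gamma-1/2}.$$
\end{definition}

Testing the continuity equation with truncations of $1$ and $x^2$ shows that the mass is conserved and the second moment stays bounded. Hence $W'*\vr$ is well defined. This is the class of \cite[Definition 1]{CWZ} without the decay condition on $\vr u$. No energy or entropy inequality is assumed.

\subsection{Lagrangian solutions to the Euler system}

Let $I=(0,M)$ and $H=L^2(I)$. We write $\|\cdot\|_p$ for the norm of $L^p(I)$, and $\|\cdot\|=\|\cdot\|_2$. Let $K\subset H$ be the cone of nondecreasing functions. A measure $\vr$ of mass $M$ with finite second moment equals $X_\#{\rm d}m$ for a unique $X\in K$, its quantile function. We set $N(x)=\vr((-\infty,x])$. The $p$-Wasserstein distance between $\vr$ and $\bar\vr$ is $\|X-\bar X\|_p$.

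If $X\in K$ and $\vr$ is absolutely continuous, put
$$\Phi(X)=\frac1{\gamma-1}\int_\R\vr^\gamma\dd x=\frac1{\gamma-1}\int_I(X')^{1-\gamma}\dd m,$$
where $X'$ is the a.e.\ derivative. Put $\Phi=+\infty$ elsewhere on $H$. This functional is convex and lower semicontinuous \cite[Section 9.3]{AGS}, and its domain is dense in $K$. Let $\Phi_\ep=\ep\Phi$ for $\ep>0$, let $\Phi_0$ be the convex indicator function of $K$, and set
$$A_\ep=\partial\Phi_\ep,\qquad F[X](m)=\kappa(2m-M)-\int_IL'(X(m)-X(m'))\dd m'.$$
Then $\|F[X]-F[Y]\|_p\le2M\|L''\|_\infty\|X-Y\|_p$. If $X$ is strictly increasing, then $F[X]=-(W'*\vr)\circ X$.

\begin{definition}\label{D2}
For $\ep\ge0$, a Lagrangian solution is a locally Lipschitz curve $(X,V):[0,\infty)\to H\times H$ such that, for a.e.\ $t$,
\begin{equation}\label{L}
\xi:=V-\pt X\in A_\ep X,\qquad \pt V=F[X]-\pt X-\lambda\xi .
\end{equation}
\end{definition}

In the variables $(X,V+(1-\lambda)X)$, system \eqref{L} is governed by a maximal monotone operator plus a Lipschitz map. By \cite[Chapter III]{Bre}, it has exactly one solution for each $X_0\in D(A_\ep)$ and $V_0\in H$, and this solution is a Lipschitz function of the data on bounded time intervals. It is right differentiable at every $t$, and $\pt X$ is the element of least norm in $V-A_\ep X$. Note that $D(A_0)=K$.

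We denote solutions with $\ep=0$ by $(\bar X,\bar V)$, and we put
$$\bar\vr=\bar X_\#{\rm d}m,\qquad\Lambda(t,m)=\int_0^m\bar\xi(t,m')\dd m'.$$
By Lemma \ref{L1} below, $\Lambda$ is nonnegative and is positive only inside Dirac masses. For $\lambda=0$, the function $\bar V$ is the initial velocity plus the time integral of the total force, drag included. This is the rule behind the Lagrangian and entropy solutions of \cite{BGSW,CG}, so we call the solution with $\lambda=0$ the \emph{entropy solution}.

The \emph{free flow} $X^f$ is the solution of $\pt^2X^f+\pt X^f=F[X^f]$ in $H$ with data $(\bar X_0,\bar V_0)$. As long as it stays in $K$, the pair $(X^f,\pt X^f)$ is the Lagrangian solution for every $\lambda$. The characteristics of a classical solution solve the same equation, see \cite[Section 2]{CCZ}. We say that \emph{characteristics cross} if $X^f(t)\notin K$ for some $t>0$.

\subsection{The main result}

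\begin{theorem}\label{T1}
Let $\gamma>1$, $\lambda\ge0$ and $T>0$.

(i) For $\ep>0$ and data satisfying \eqref{ini}, system \eqref{NS} has exactly one weak solution $(\vr_\ep,u_\ep)$ on $[0,T]$. Its quantile function $X_\ep$ and $V_\ep=v_\ep\circ X_\ep$ form the Lagrangian solution, and $\pt X_\ep=u_\ep\circ X_\ep$.

(ii) Let $\bar\vr_0$ be a measure of mass $M$ with finite second moment, and let $\bar u_0\in L^2(\bar\vr_0)$. Let $(\bar X,\bar V)$ be the Lagrangian solution with $\ep=0$ and data $(\bar X_0,\bar u_0\circ\bar X_0)$. Then $\pt\bar X=\bar u\circ\bar X$, where $(\bar\vr,\bar u)$ is a global distributional solution of \eqref{E}. For $1\le p\le\infty$ and $t\le T$,
\begin{equation}\label{main}
\|(X_\ep-\bar X)(t)\|_p+\|(V_\ep-\bar V)(t)\|_p\le C\Big((\ep t)^{\frac1{\gamma+1}}+\|(X_\ep-\bar X)(0)\|_p+\|(V_\ep-\bar V)(0)\|_p\Big),
\end{equation}
where $C$ depends only on $T,\gamma,\lambda,M$ and $\|L''\|_\infty$.

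(iii) Let both systems start from the same $(\vr_0,u_0)$ satisfying \eqref{ini}. Then the right side of \eqref{main} is $O(\ep^{1/(\gamma+1)})$ for $p\le2$, and for every $p$ such that $\px\vr_0^{\gamma-1}\in L^p(\vr_0\dd x)$. Moreover $u_\ep\circ X_\ep\to\bar u\circ\bar X$ strongly in $L^2((0,T)\times I)$. In particular $\vr_\ep u_\ep\to\bar\vr\bar u$ and $\vr_\ep u_\ep^2\to\bar\vr\bar u^2$ in distributions.
\end{theorem}

Let $h(s)=s^\gamma/(\gamma-1)$ and $h(s|r)=h(s)-h(r)-h'(r)(s-r)$. The relative entropy of \cite{CWZ} is
$$\mathcal E=\int_\R\Big(\frac12\vr_\ep(v_\ep-\bar u)^2+\frac12(\vr_\ep-\bar\vr)\,W*(\vr_\ep-\bar\vr)+\ep\frac{\gamma-1}{\gamma}h(\vr_\ep|\bar\vr)\Big)\dd x.$$
It has no meaning when $\bar\vr$ has atoms. Its counterpart in mass coordinates, defined for all times, is
$$\mathcal E_L=\frac12\|V_\ep-\bar V\|^2+\frac M2\|X_\ep-\bar X\|^2+\ep\int_\R h(\vr_\ep)\dd x.$$

\begin{theorem}\label{T2}
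Consider the model case with any $\gamma>1$. Let both systems start from the same data satisfying \eqref{ini}.

(i) The convergence is uniform in time:
$$\sup_{t\ge0}\big(\|X_\ep-\bar X\|+\|V_\ep-\bar V\|\big)\le C\ep^{\frac1{\gamma+1}}\log\frac2\ep,\qquad\sup_{t\ge0}\mathcal E_L\le C\ep^{\frac1\gamma}.$$

(ii) For every $T>0$,
$$\ep^{-1/\gamma}\mathcal E_L\to\frac1{\gamma-1}\int_I\Lambda^{1-1/\gamma}\dd m\qquad\text{in }L^1(0,T).$$

(iii) If characteristics do not cross, then $\Lambda\equiv0$ and the limit is the same for all $\lambda\geq0$. If they cross, then $\Lambda\not\equiv0$, so the rate $\ep^{1/\gamma}$ is exact. In that case $\bar\vr$ differs from the limit obtained with any $\lambda\ne1$, and in particular from the entropy solution.

(iv) Suppose that the limit is classical on $[0,T]$, with $\bar\vr$ and $\px\bar u$ bounded on $[0,T]\times\R$. Then $\sup_{[0,T]}\mathcal E\le C\ep$. If also $\px\bar\vr^{\gamma-1}$ and $\px^2\bar u$ are bounded in $L^2(\R)+L^\infty(\R)$, then
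$$c\,\ep^2\le\sup_{[0,T]}\mathcal E\le C\ep^2\qquad\text{for some }c>0.$$
\end{theorem}

\begin{remark}\rm
Characteristics cross for many smooth data. Along a characteristic, the Jacobian $J$ solves $J''+J'+MJ=2\vr_0(x)$ with $J(0)=1$ and $J'(0)=u_0'(x)$. It becomes negative if $u_0'(x)$ is negative enough.

The role of $\lambda$ can be seen on the solutions $\bar X=a(t)(2m-M)$, $\bar V=\beta(t)(2m-M)$ for the potential \eqref{W}. Suppose that $a$ reaches $0$ with $\beta=-c<0$. Then $a=0$ and $\beta'+\lambda\beta=1$ until $\beta$ vanishes. The Dirac mass therefore lives for a time $\lambda^{-1}\log(1+\lambda c)$, read as $c$ when $\lambda=0$.
\end{remark}

\begin{remark}\rm
The power of $\ep t$ in \eqref{main} is optimal. If $W=0$, the bound is attained for every $t$ and $p$. In the model case it is attained for $p=2$ and $t\le c\ep^{1/(2\gamma+1)}$. See Section \ref{sharp}. Repulsion may help at later times. For the supremum of $\|X_\ep-\bar X\|$ over $[0,T]$ in the model case, the best power of $\ep$ valid for all data lies between $\frac1{\gamma+1}$ and $\frac2{2\gamma+1}$, and we do not determine it. We also do not know whether the logarithm in Theorem \ref{T2}(i) is needed.
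\end{remark}

\section{The Navier-Stokes system in mass coordinates}\label{S3}

\subsection{The monotone operators}

\begin{lemma}\label{L1}
Let $X\in K$, $\vr=X_\#{\rm d}m$, $\xi\in H$ and $P(m)=\int_0^m\xi$.

(a) If $P\ge0$ and $P(M)=0$, then $\la\xi,Y\ra=-\int_IP\dd Y$ for all $Y\in K$.

(b) $\xi\in A_0X$ if and only if $P\ge0$, $P(M)=0$ and $P\dd X=0$.

(c) For $\ep>0$, $\xi\in A_\ep X$ if and only if $\vr$ is absolutely continuous, $\vr^\gamma\in W^{1,1}(\R)$ and $\ep\px\vr^\gamma=\vr\,(\xi\circ N)$. In that case $P(M)=0$ and
\begin{equation}\label{P}
P=\ep\vr^\gamma\circ X,\qquad P=\ep(X')^{-\gamma}\ \text{a.e.},\qquad P\dd X=PX'\dd m .
\end{equation}
\end{lemma}

\pf (a) Integrate by parts. We have $|P(m)|\le\sqrt m\,\|\xi\|$, and $\sqrt m\,Y(m)\to0$ as $m\to0$ because $Y$ is monotone and square integrable. So the boundary term at $0$ vanishes, and likewise at $M$.

(b) Since $K$ is a cone, $\xi\in A_0X$ means that $\la\xi,X\ra=0$ and $\la\xi,Y\ra\le0$ for all $Y\in K$. Test with constants and step functions, and use (a).

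(c) Let $\xi\in A_\ep X$. Then $\Phi(X)<\infty$, so $X$ is strictly increasing and $N\circ X={\rm id}$. For $\zeta\in C_c^\infty(\R)$ and small $|s|$,
$$\Phi(X+s\zeta(X))=\frac1{\gamma-1}\int_\R\vr^\gamma(1+s\zeta')^{1-\gamma}\dd x.$$
Differentiating at $s=0$ gives $\ep\px\vr^\gamma=\vr\,(\xi\circ N)\in L^1(\R)$.

This identity implies $\ep\vr^\gamma=P\circ N$ and $P(M)=0$. The set $\{P>0\}$ is open and has full measure, and on it $X$ is $C^1$ with $X'=1/\vr(X)$. This proves \eqref{P}.

Conversely, the identity yields \eqref{P}. By (a) and the convexity of $s\mapsto s^{1-\gamma}$, every $Y$ with $\Phi(Y)<\infty$ satisfies
$$\la\xi,Y-X\ra\le-\int_IP\,(Y'-X')\dd m\le\ep\Phi(Y)-\ep\Phi(X).$$
Thus $\xi\in A_\ep X$. \qed

By (c) and the chain rule, for $\ep>0$ we have $X\in D(A_\ep)$ exactly when $\vr$ has a density with $\px\vr^{\gamma-1/2}\in L^2(\R)$. The operator $A_\ep$ is single-valued, and
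\begin{equation}\label{slope}
\|A_\ep X\|=\tfrac{2\gamma\ep}{2\gamma-1}\|\px\vr^{\gamma-1/2}\|_{L^2(\R)},\qquad\ep\|\vr\|_{L^\infty}^\gamma\le\sqrt M\,\|A_\ep X\|.
\end{equation}

\subsection{The equation for the artificial velocity}

\begin{lemma}\label{L2}
Let $(\vr,u)$ have the regularity of Definition \ref{D1} and solve the continuity equation with datum $\vr_0$. Then the momentum equation holds if and only if
\begin{equation}\label{veq}
\pt(\vr v)+\px(\vr uv)=-\vr u-\lambda\vr(v-u)-\vr\,W'*\vr
\end{equation}
holds weakly, with datum $\vr_0v_0=\vr_0u_0+\ep\px\vr_0^\gamma$.
\end{lemma}

\pf Let $\beta\in C^2([0,\infty))$ vanish near $0$, and let the subscript $\delta$ denote mollification in $x$. For $\varphi\in C_c^\infty([0,T)\times\R)$, the mollified continuity equation gives
$$\iint\Big(\beta(\vr_\delta)\pt\varphi+(\vr u)_\delta\,\px\big(\beta'(\vr_\delta)\varphi\big)\Big)\dd x\dd t+\int\beta(\vr_{0,\delta})\varphi(0)\dd x=0.$$
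The density is uniformly continuous in $x$, uniformly in time, so $\vr_\delta\to\vr$ uniformly. For small $\delta$, the term $\beta''(\vr_\delta)\px\vr_\delta$ involves only points where $\vr\ge c$, for a fixed $c>0$. Since $\max(\vr,c)\in L^\infty(0,T;H^1_{loc})$, this term converges in $L^2_{loc}$. As $\vr u\in L^\infty(0,T;L^2)$, we may let $\delta\to0$.

Next let $\beta''$ increase to $\gamma(\gamma-1)s^{\gamma-2}$. The term containing $\beta''$ is dominated by a multiple of $|\sqrt\vr\,u|\,|\px\vr^{\gamma-1/2}|$. We obtain
$$\pt\vr^\gamma+u\px\vr^\gamma+\Sigma=0$$
with datum $\vr_0^\gamma$. Applying $\ep\px$ to this identity gives exactly the difference between \eqref{veq} and the momentum equation. \qed

\subsection{Existence and uniqueness}

We now prove Theorem \ref{T1}(i).

\medskip\noindent\emph{Uniqueness.} Let $(\vr,u)$ be a weak solution. Its distribution function $N(t,x)$ is continuous and satisfies $\px N=\vr$ and $\pt N=-\vr u$. It tends to $0$ and $M$ as $x\to\mp\infty$, uniformly in $t$.

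For $\chi\in C_c^\infty([0,T)\times I)$ put $\psi(t,x)=\chi(t,N(t,x))$. This function is continuous and compactly supported, with $\pt\psi\in L^2$ and $\px\psi\in L^\infty$. Moreover
$$\pt\psi+u\px\psi=(\pt\chi)(t,N)\qquad\text{a.e.\ on }\{\vr>0\}.$$
Since $\vr,\vr v\in L^2$ and $\vr u,\vr uv\in L^1$, mollification shows that $x\psi$ is an admissible test function in the continuity equation, and that $\psi$ is admissible in \eqref{veq}. Set $U=u\circ X$ and $V=v\circ X$, and change variables by $m=N(t,x)$. We get
\begin{gather*}
\iint(X\pt\chi+U\chi)\dd m\dd t+\int X_0\chi(0)\dd m=0,\\
\iint\Big(V\pt\chi+\big(F[X]-U-\lambda(V-U)\big)\chi\Big)\dd m\dd t+\int V_0\chi(0)\dd m=0.
\end{gather*}
Here $X,U,V\in L^\infty(0,T;H)$. Hence $X$ and $V$ are Lipschitz in time and $\pt X=U$. By Lemma \ref{L1}(c), $V-U=A_\ep X$. So $(X,V)$ is the Lagrangian solution, which determines $\vr$ and $\vr u$.

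\medskip\noindent\emph{Existence.} By \eqref{ini} we have $X_0\in D(A_\ep)$ and $V_0=u_0\circ X_0+A_\ep X_0\in H$. Let $(X,V)$ be the Lagrangian solution, and put $\vr=X_\#{\rm d}m$, $u=\pt X\circ N$ and $v=V\circ N$.

The functions $\pt X$ and $A_\ep X=V-\pt X$ are bounded in $H$ on $[0,T]$. So \eqref{slope} gives the regularity required in Definition \ref{D1}, and Lemma \ref{L1}(c) gives \eqref{v}. Differentiating $\int_I\zeta(t,X)\dd m$ and $\int_IV\zeta(t,X)\dd m$ in time gives the continuity equation and \eqref{veq}. Lemma \ref{L2} then gives the momentum equation. \qed

\section{Comparison with the Barenblatt profile}\label{S4}

Let $b(s,x)$ be the Barenblatt solution of $\partial_sb=\px^2b^\gamma$ with $b(0)=M\delta_0$, see \cite{Va}. For $s>0$ it is even, continuous and compactly supported. Its quantile function is $B(s)=s^{1/(\gamma+1)}B(1)$, with $B(1)\in L^\infty(I)$.

\subsection{The law of the error}

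The next lemma says that, whatever the datum and the forcing, viscosity displaces mass no more than it does when a Dirac mass spreads from rest.

\begin{lemma}\label{L3}
Let $\ep>0$, $G\in L^2(0,T;H)$ and $\Phi(Y_0)<\infty$. Let $Y,\bar Y\in W^{1,2}(0,T;H)$ solve
$$\pt Y+A_\ep Y\ni G,\qquad\pt\bar Y+A_0\bar Y\ni G,\qquad Y(0)=\bar Y(0)=Y_0.$$
Then for all $t\le T$ and $1\le p\le\infty$,
$$\|Y(t)-\bar Y(t)\|_p\le\|B(\ep t)\|_p.$$
\end{lemma}

\pf Put $D=Y-\bar Y$, $\xi=G-\pt Y$ and $\bar\xi=G-\pt\bar Y$. Let $P$ and $\Lambda$ be the primitives of $\xi$ and $\bar\xi$. Then $\pt D=\bar\xi-\xi$, so $D$ has zero mean. Define
$$\mathcal C(t,k)=\int_I(D-k)_+\dd m,\qquad\mathcal B(t,k)=\int_I(B(\ep t)-k)_+\dd m,\qquad S(t,k)=\int_{\{D>k\}}\pt D\dd m.$$
Then $\partial_k^2\mathcal C=D_\#{\rm d}m$. For $t>0$ we have $\partial_k^2\mathcal B=b(\ep t,k)$ and $\pt\mathcal B=\ep\,b(\ep t,k)^\gamma$.

\medskip\noindent\emph{Step 1: the flux through a level.} Fix a time at which both inclusions hold. We claim that there is a function $\nu\ge0$ such that
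\begin{equation}\label{flux}
S\le\ep\nu^\gamma\ \text{ for a.e.\ }k,\qquad\nu\dd k\le\partial_k^2\mathcal C.
\end{equation}
By Lemma \ref{L1}, $P\dd Y=PY'\dd m$ and $\Lambda\dd\bar Y=0$. Therefore, as measures on $I$,
\begin{equation}\label{meas}
(P-\Lambda)\dd D=PY'\dd m-P\dd\bar Y-\Lambda\dd Y\le PD'\dd m.
\end{equation}
Take $0\le\eta\in C_c(\R)$ and put $g(z)=\int_{-\infty}^z\eta$. By the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, ${\rm d}(g(D))=\theta\dd D$, where $\theta\ge0$ is bounded and equals $\eta(D)$ Lebesgue-a.e.

The functions $P$ and $\Lambda$ vanish at both ends of $I$. By Lemma \ref{L1}(a), they are integrable with respect to ${\rm d}Y$ and ${\rm d}\bar Y$. Integration by parts and \eqref{meas} give
$$\int_\R\eta S\dd k=\la\pt D,g(D)\ra=\int_I\theta\,(P-\Lambda)\dd D\le\int_\Gamma\eta(D)PD'\dd m.$$
Here $\Gamma$ is the set where $Y$ and $\bar Y$ are differentiable, $P=\ep(Y')^{-\gamma}$, and $D'>0$.

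The set $\Gamma$ is a countable union of sets on which $D$ is Lipschitz, so the area formula applies on it \cite[3.1.8, 3.2.5]{Fe}. Put
$$\sigma(k)=\sum_{m\in\Gamma,\ D(m)=k}P(m),\qquad\nu(k)=\sum_{m\in\Gamma,\ D(m)=k}\frac1{D'(m)}.$$
Then $\int_\Gamma\eta(D)PD'\dd m=\int_\R\eta\sigma\dd k$. Also $\sigma\in L^1(\R)$, because $\int_\Gamma PD'\le\int_IPY'<\infty$. Hence $S\le\sigma$ a.e.

On $\Gamma$ we have $0<D'\le Y'$, so $P\le\ep(D')^{-\gamma}$. Since $\gamma\ge1$, summing gives $\sigma\le\ep\nu^\gamma$. Finally, $\nu\dd k$ is the image under $D$ of Lebesgue measure on $\Gamma$. This proves \eqref{flux}.

\medskip\noindent\emph{Step 2: a maximum principle.} Both $D$ and $B$ have zero mean, so $\mathcal C-\mathcal B\to0$ as $k\to\pm\infty$. The function $\omega(t)=\sup_k(\mathcal C-\mathcal B)(t,k)$ is nonnegative and absolutely continuous, and $\omega(0)=0$.

Consider $t>0$ such that $\omega(t)>0$, both $\omega$ and $D$ are differentiable at $t$, and \eqref{flux} holds. Let $k_0$ be a point where the supremum is attained. Since $\mathcal C(t,\cdot)$ is convex and $\mathcal B(t,\cdot)$ is $C^1$, the function $\mathcal C(t,\cdot)$ has no corner at $k_0$. That is, $\{D(t)=k_0\}$ is a null set.

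It follows that $S(t,\cdot)$ is continuous at $k_0$, and that $\mathcal C(\cdot,k_0)$ is differentiable at $t$ with derivative $S(t,k_0)$. The function $\omega-(\mathcal C-\mathcal B)(\cdot,k_0)$ has a minimum at $t$, so
$$\omega'(t)=S(t,k_0)-\ep\,b(\ep t,k_0)^\gamma.$$
Suppose this is positive. By continuity and \eqref{flux}, $\nu>b(\ep t,\cdot)$ a.e.\ near $k_0$. Then $(\mathcal C-\mathcal B)(t,\cdot)$ is strictly convex near its maximum point $k_0$, which is impossible.

Thus $\omega'\le0$ a.e.\ on $\{\omega>0\}$, and so $\omega\equiv0$. The inequality $\mathcal C\le\mathcal B$ and the equality of the means give $\int_Ij(D)\le\int_Ij(B(\ep t))$ for every convex $j$. Take $j(z)=|z|^p$, and let $p\to\infty$ for the last case. \qed

\subsection{The stability estimate}

\begin{lemma}\label{L4}
Estimate \eqref{main} holds for any Lagrangian solutions $(X_\ep,V_\ep)$ and $(\bar X,\bar V)$.
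\end{lemma}

\pf The projection onto $K$ is nonexpansive in every $L^p(I)$ \cite[Theorem 3.1]{NSa}. It is the resolvent of $A_0$. Passing to the limit in the implicit Euler scheme, we see that two solutions of $\pt\bar Y_i+A_0\bar Y_i\ni G_i$ satisfy
$$\|(\bar Y_1-\bar Y_2)(t)\|_p\le\|(\bar Y_1-\bar Y_2)(0)\|_p+\int_0^t\|G_1-G_2\|_p\dd s.$$
Let $a(t)=\|B(\ep t)\|_p+\|(X_\ep-\bar X)(0)\|_p+\|(V_\ep-\bar V)(0)\|_p$, which we may assume finite. Given $G\in C([0,T];H)$, let $Y$ solve $\pt Y+A_\ep Y\ni G$ with $Y(0)=X_\ep(0)$. Lemma \ref{L3} and the last inequality give
\begin{equation}\label{Y}
\|(Y-\bar X)(t)\|_p\le a(t)+\int_0^t\|G-\bar V\|_p\dd s.
\end{equation}
Define $\mathcal TG$ as the solution $V$ of the linear equation
$$V(t)=V_\ep(0)-(1-\lambda)(Y(t)-Y(0))+\int_0^t(F[Y]-\lambda V)\dd s.$$
The pair $(\bar X,\bar V)$ satisfies the same relation with its own data. So \eqref{Y} and the Lipschitz bound on $F$ give
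\begin{equation}\label{TG}
\|(\mathcal TG-\bar V)(t)\|_p\le Ca(t)+C\int_0^t\|G-\bar V\|_p\dd s.
\end{equation}
Similarly, the monotonicity of $A_\ep$ gives $\|(\mathcal TG_1-\mathcal TG_2)(t)\|\le C\int_0^t\|G_1-G_2\|\dd s$. Hence $\mathcal T^n\bar V$ converges in $C([0,T];H)$ to the fixed point of $\mathcal T$, which is $V_\ep$.

Since $a$ is nondecreasing, \eqref{TG} and induction give $\|(\mathcal T^n\bar V-\bar V)(t)\|_p\le Ca(t)e^{Ct}$. By lower semicontinuity this bound holds for $V_\ep$. Then \eqref{Y} with $G=V_\ep$ bounds $X_\ep-\bar X$. \qed

\subsection{Sharpness}\label{sharp}

Let $\lambda=1$. Take $\vr_0=b(s)$ and $v_0=0$ in \eqref{NS}, which is allowed by \eqref{ini}. Take $\bar\vr_0=M\delta_0$ and $\bar u_0=0$ in \eqref{E}. As $s\to0$, the initial errors in \eqref{main} vanish.

If $W=0$, then $V_\ep=0$, $X_\ep=B(s+\ep t)$ and $\bar X=0$. So the error tends to exactly $\|B(\ep t)\|_p$.

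For the potential \eqref{W} and $s,t\le1$, we have $\|V_\ep\|+\|\bar V\|\le Ct$. By monotonicity, $\|X_\ep-B(s+\ep t)\|+\|\bar X\|\le Ct^2$. Thus
$$\|X_\ep-\bar X\|\ge\|B(1)\|\,(\ep t)^{\frac1{\gamma+1}}-Ct^2.$$
For $t\le c\ep^{1/(2\gamma+1)}$ with $c$ small, the first term dominates. At the end of this interval the right side is of order $\ep^{2/(2\gamma+1)}$.

\section{Relative entropy in the model case}

In this section $\lambda=1$, the potential is \eqref{W}, and both systems start from the same data satisfying \eqref{ini}.

Elements of $A_\ep X$ have zero mean, and $A_\ep$ is unchanged when a constant is added to $X$. The means of $X$ and $V$ therefore solve a linear system that does not involve $\ep$. After subtracting them, \eqref{L} becomes
\begin{equation}\label{model}
\pt X+A_\ep X\ni V,\qquad\pt V+V=-M(X-X_*),\qquad X_*(m)=\frac{2m-M}M.
\end{equation}
Put $|(X,V)|^2=M\|X\|^2+\|V\|^2$. For two solutions of \eqref{model}, possibly with different values of $\ep$,
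\begin{equation}\label{rel}
\frac12\frac{\rm d}{{\rm d}t}|(X_1-X_2,V_1-V_2)|^2+\|V_1-V_2\|^2=-M\la\xi_1-\xi_2,X_1-X_2\ra.
\end{equation}
When the two values of $\ep$ agree, the right side is nonpositive.

\subsection{Decay to equilibrium}

\begin{lemma}\label{L5}
There are $c,C>0$ such that, for all $\ep\in[0,1]$ and $t\ge0$, the solution of \eqref{model} satisfies
$$\|X-X_*\|+\|V\|+\|\pt X\|\le C(e^{-ct}+\sqrt\ep).$$
\end{lemma}

\pf Let $X_\infty=(1+A_\ep/M)^{-1}X_*$ and $V_\infty=M(X_*-X_\infty)\in A_\ep X_\infty$. This pair is a stationary solution, and
$$M\|X_\infty-X_*\|^2=\la V_\infty,X_*-X_\infty\ra\le\Phi_\ep(X_*)\le C\ep.$$
Put $Y=X-X_\infty$, $Z=V-V_\infty$ and $R=\Phi_\ep(X)-\Phi_\ep(X_\infty)-\la V_\infty,Y\ra$. Convexity and the chain rule \cite[Lemme 3.3]{Bre} give
$$0\le R\le\la Z-\pt X,Y\ra,\qquad R'=\la Z,\pt X\ra-\|\pt X\|^2.$$
Using right derivatives, define
$$\mathcal H=\tfrac12|(Y,Z)|^2+\tfrac12|(\pt X,\pt V)|^2+R.$$
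Apply \eqref{rel} first to the solution and the equilibrium. Apply it next to the solution and its time shift by $\delta$, divide by $\delta^2$, and let $\delta\downarrow0$. Adding the results to the identity for $R'$, we obtain for $s<t$
$$\mathcal H(t)+\frac12\int_s^t\big(\|Z\|^2+\|\pt V\|^2+\|\pt X\|^2\big)\dd r\le\mathcal H(s).$$
Since $MY=-Z-\pt V$, the integrand is at least a constant multiple of $\mathcal H$. So $\mathcal H$ decays exponentially, at a rate depending only on $M$. Finally, $\mathcal H(0)$ is bounded uniformly in $\ep$, because $\|\pt X(0)\|\le\|u_0\circ X_0\|$. \qed

\subsection{The classical regime}

We prove Theorem \ref{T2}(iv). The means are not subtracted here; identity \eqref{rel} still holds, because they agree. We have $\bar\xi=0$ and $\bar V=\bar u\circ\bar X$. Put $D=X_\ep-\bar X$ and $Q=V_\ep-\bar V$, so that $D(0)=0$ and $\|Q(0)\|=\|A_\ep X_0\|=c\,\ep$ with $c>0$. In particular $\mathcal E(0)=c^2\ep^2/2$, which is the lower bound.

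Let $\vartheta=\ep$ under the first set of assumptions, and $\vartheta=\ep^2$ under the second.

\medskip\noindent\emph{The kinetic part.} In the first case, $-\la\xi_\ep,D\ra\le\ep\Phi(\bar X)\le C\ep$. In the second, $\px\bar\vr^{\gamma-1/2}$ is a multiple of $\sqrt{\bar\vr}\,\px\bar\vr^{\gamma-1}$, so it is bounded in $L^2$. Monotonicity and \eqref{slope} then give $-\la\xi_\ep,D\ra\le\|A_\ep\bar X\|\,\|D\|\le C\ep\|D\|$. In both cases \eqref{rel} yields $\|D\|^2+\|Q\|^2\le C\vartheta$. As $\bar u$ is Lipschitz in $x$,
\begin{equation}\label{kin}
\int_\R\vr_\ep(v_\ep-\bar u)^2\dd x=\|V_\ep-\bar u\circ X_\ep\|^2\le C\vartheta.
\end{equation}

\noindent\emph{The nonlocal part.} The two densities have the same mass and centre of mass, so the quadratic part of $W$ does not contribute. The Newtonian part equals $\int_\R|N_\ep-\bar N|^2\dd x$. Integrating over the region between the graphs of $N_\ep$ and $\bar N$, we find
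\begin{equation}\label{pot}
\int_\R|N_\ep-\bar N|^2\dd x=2\int_I\Big|\int_{\bar X(m)}^{X_\ep(m)}|\bar N(x)-m|\dd x\Big|\dd m\le\|\bar\vr\|_\infty\|D\|^2\le C\vartheta.
\end{equation}

\noindent\emph{The internal energy.} By Lemma \ref{L1}(c), $\la\xi_\ep,\bar u\circ X_\ep\ra=-\ep\int\vr_\ep^\gamma\px\bar u$. The chain rule, Young's inequality and \eqref{kin} give
\begin{equation}\label{int}
\frac{\rm d}{{\rm d}t}\Phi(X_\ep)=\frac1\ep\la\xi_\ep,V_\ep-\xi_\ep\ra\le C\frac\vartheta\ep-\int_\R\vr_\ep^\gamma\px\bar u\dd x.
\end{equation}
In the first case Gronwall's lemma gives $\Phi(X_\ep)\le C$. Since $h(s|r)\le h(s)+(\gamma-1)h(r)$, we conclude that $\mathcal E\le C\ep$.

In the second case, let $g$ be $h'(\bar\vr)$ or $h'(\bar\vr)\px\bar u$. Then $g$ is bounded and $\px g$ is bounded in $L^2+L^\infty$. By \eqref{pot} and $\|N_\ep-\bar N\|_{L^1}=\|D\|_1$,
\begin{equation}\label{g}
\Big|\int_\R g\,(\vr_\ep-\bar\vr)\dd x\Big|=\Big|\int_\R\px g\,(N_\ep-\bar N)\dd x\Big|\le C\ep.
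\end{equation}
Put $r(t)=\int_\R h(\vr_\ep|\bar\vr)\dd x$. We have $\frac{\rm d}{{\rm d}t}\Phi(\bar X)=-\int\bar\vr^\gamma\px\bar u$ and
$$\vr_\ep^\gamma-\bar\vr^\gamma=(\gamma-1)\big(h(\vr_\ep|\bar\vr)+h'(\bar\vr)(\vr_\ep-\bar\vr)\big).$$
Therefore \eqref{int} and \eqref{g} imply
$$r(t)\le\Phi(X_\ep)-\Phi(\bar X)+C\ep\le C\ep+C\int_0^tr\dd s.$$
Hence $r\le C\ep$, and $\mathcal E\le C\ep^2$. \qed

\section{Conclusion of the proof of Theorems \ref{T1} and \ref{T2}}

\noindent\emph{Theorem \ref{T1}(ii).} Estimate \eqref{main} is Lemma \ref{L4}. We check that the limit solves \eqref{E}, following \cite{BGSW}.

Let $\bar X$ be differentiable at $t$. On an interval where $\bar X(t)$ is constant, the forward difference quotients are nondecreasing in $m$ and the backward ones are nonincreasing. So $\pt\bar X$ is constant there. It follows that $\pt\bar X=\bar u\circ\bar X$ for some $\bar u(t)\in L^2(\bar\vr(t))$.

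For Lipschitz $\zeta$ and small $s$ we have $\bar X\pm s\zeta(\bar X)\in K$, hence $\la\bar\xi,\zeta(\bar X)\ra=0$. By density this holds for all $\zeta\in L^2(\bar\vr(t))$. On each interval where $\bar X$ is constant, the mean of $2m-M$ equals the value of ${\rm sgn}*\bar\vr$ at the corresponding atom. So $\la F[\bar X],\zeta(\bar X)\ra=-\int\zeta\,W'*\bar\vr\dd\bar\vr$.

For $\zeta\in C_c^\infty([0,\infty)\times\R)$ we have $\la\bar V,\zeta(t,\bar X)\ra=\int\bar u\zeta\dd\bar\vr$, and \eqref{L} now gives
$$\frac{\rm d}{{\rm d}t}\la\bar V,\zeta(t,\bar X)\ra=\int_\R\big(\bar u\,\pt\zeta+\bar u^2\px\zeta-(\bar u+W'*\bar\vr)\zeta\big)\dd\bar\vr.$$
This is the momentum equation. The continuity equation follows by differentiating $\int_I\zeta(t,\bar X)\dd m$.

\medskip\noindent\emph{Theorem \ref{T1}(iii).} The only initial error is $A_\ep X_0=\frac{\ep\gamma}{\gamma-1}(\px\vr_0^{\gamma-1})\circ X_0$. It is $O(\ep)$ in $L^p(I)$ for the stated values of $p$. By the chain rule,
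$$\int_0^T\|\pt X_\ep\|^2\dd t\le\int_0^T\la V_\ep,\pt X_\ep\ra\dd t+\ep\Phi(X_0).$$
Thus $\pt X_\ep$ is bounded in $L^2(0,T;H)$ and converges weakly to $\pt\bar X$. Since $V_\ep\to\bar V$ strongly and $\la\bar\xi,\pt\bar X\ra=0$, the right side tends to $\int_0^T\|\pt\bar X\|^2\dd t$. The convergence is therefore strong. This completes the proof of Theorem \ref{T1}.

\medskip\noindent\emph{Theorem \ref{T2}(i).} Let $S_\ep(t)$ be the solution map of \eqref{model}. It is nonexpansive for $|\cdot|$ by \eqref{rel}, so it extends to all pairs $z\in K\times H$ of zero mean. The constant in Lemma \ref{L4} does not depend on the data. Hence
$$|S_\ep(t)z-S_0(t)z|\le C\ep^{\frac1{\gamma+1}}\qquad\text{for all such }z\text{ and all }t\le1.$$
Splitting $[0,t]$ into steps of length at most one and telescoping, we get the bound $C(1+t)\ep^{1/(\gamma+1)}$ for all $t$. The difference of the initial data adds $O(\ep)$. We use this bound for $t\le c^{-1}\log(2/\ep)$. At later times Lemma \ref{L5} gives the bound $C\sqrt\ep$. This proves the first estimate.

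Since $\frac2{\gamma+1}>\frac1\gamma$, the first two terms of $\mathcal E_L$ are $o(\ep^{1/\gamma})$, uniformly in time. By \eqref{P}, the third term is
\begin{equation}\label{third}
\ep\int_\R h(\vr_\ep)\dd x=\frac{\ep^{1/\gamma}}{\gamma-1}\int_IP_\ep^{1-1/\gamma}\dd m,\qquad P_\ep(m)=\int_0^m(V_\ep-\pt X_\ep)\dd m'.
\end{equation}
By Lemma \ref{L5}, $P_\ep$ is bounded uniformly in $t$ and $\ep$. This proves the second estimate.

\medskip\noindent\emph{Theorem \ref{T2}(ii).} By Theorem \ref{T1}(iii), $P_\ep\to\Lambda$ in $L^2(0,T;C([0,M]))$. It remains to pass to the limit in \eqref{third}.

\medskip\noindent\emph{Theorem \ref{T2}(iii).} We indicate the dependence of the limit on $\lambda$ by a superscript. If characteristics do not cross, every $\bar X^\lambda$ is the free flow and $\Lambda^\lambda\equiv0$. Conversely, if $\Lambda^\lambda\equiv0$ for one $\lambda$, then \eqref{L} shows that $\bar X^\lambda$ is the free flow, which therefore stays in $K$.

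Suppose now that characteristics cross, and that $\bar X^\lambda=\bar X^1$ for some $\lambda\ne1$. Let $\alpha<\beta$ be the two numbers $\lambda$ and $1$. The difference $\bar V^\alpha-\bar V^\beta=\bar\xi^\alpha-\bar\xi^\beta$ vanishes at $t=0$. By \eqref{L}, its time derivative is $\beta\bar\xi^\beta-\alpha\bar\xi^\alpha$. Integrating in $t$ and $m$ gives
$$\Lambda^\alpha(t)=\Lambda^\beta(t)+(\beta-\alpha)\int_0^te^{-\alpha(t-s)}\Lambda^\beta(s)\dd s.$$
The function $\Lambda^\beta$ is nonnegative, continuous in $m$, and not identically zero. So there are a time $t_1$ and an open interval $J\subset I$ such that $\Lambda^\alpha(t)>0$ on $J$ for a.e.\ $t>t_1$. By Lemma \ref{L1}(b), $\bar X^1(t)$ is constant on $J$ for these $t$. But by Lemma \ref{L5}, $\bar X^1(t)$ minus its mean converges to the strictly increasing function $X_*$. This contradiction proves (iii). Part (iv) was proved in the previous section. \qed

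\end{document}
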